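\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newenvironment{pf}{\noindent\textbf{Proof\ }}{\hfill$\Box$\smallskip}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\si}{\sigma}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Nm}{\mathrm{N}}
\title{Strange $q$-series identities for Artin $L$-functions}
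\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

We attach a $q$-series identity at the roots of unity to every Artin
representation which has no one-dimensional constituent.

Chapman \cite{Ch} proved combinatorially six sum-of-tails identities of Andrews,
Jim\'enez-Urroz and Ono \cite{AJO}, and interpreted a seventh, which involves
Ramanujan's series $\si(q)$. Such identities were sought because they yield
generating functions for values of $L$-functions (see also \cite{LOn}). The
models are Zagier's ``strange identity'' \cite{Z1} for $\sum(q)_n$, where
$(q)_n=(1-q)\cdots(1-q^n)$, and Cohen's formula \cite{Co}
\begin{equation}\label{cohen}
\si(q)=\sum_{n=0}^\infty\frac{q^{n(n+1)/2}}{(1+q)\cdots(1+q^n)}
=1+\sum_{n=0}^\infty(-1)^nq^{n+1}(q)_n.
\end{equation}
The coefficients of $\si$ come from an Artin $L$-function of degree two attached
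to $\Q(\sqrt6)$ \cite{ADH,Co}. The last series in (\ref{cohen}) terminates at
each root of unity, and its Taylor coefficients there are values of twists of
this $L$-function. It is an element of the Habiro ring \cite{H}, and a basic
example of a quantum modular form \cite{Z2}. Hypergeometric methods have
produced further series like $\si$ \cite{BK,LOs,BN}, including the infinite
families of Bringmann, Lovejoy and Rolen \cite{BLR}. All those known to us come
from quadratic fields.

We show that the phenomenon occurs in every degree, and for insoluble Galois
groups too. Theorem~\ref{mainthm} constructs, unconditionally, an element of the
Habiro ring which generates the values at $s=0,-1,-2,\ldots$ of all the twists of
an Artin $L$-function, taken without its ramified Euler factors.
Theorem~\ref{strange} shows that this element satisfies a strange identity
exactly when Artin's holomorphy conjecture holds for those twists. For even
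two-dimensional representations, where the icosahedral case of the conjecture is
open, Theorem~\ref{quantum} shows that the conjecture is also equivalent to the
quantum modularity of the element. Theorem~\ref{growth} shows that in degree
three or more no nonzero element has a formula as small as (\ref{cohen}).

The main difficulty is to bound the denominators of the $L$-values uniformly in
the twist, at all primes. For Hecke characters the necessary congruences are due
to Deligne and Ribet \cite{DR} and Cassou-Nogu\`es \cite{CN}. Ellerbrock and
Nickel \cite{EN} bound denominators for nilpotent Galois groups, and for
arbitrary groups along the cyclotomic $\Z_p$-tower when $p$ is odd. Our deep
input is the minus part of the equivariant Tamagawa number conjecture for
\emph{abelian} extensions. This was proved away from 2 by Bullach, Burns, Daoud
and Seo \cite{BBDS}, and over $\Z$ by Dasgupta, Kakde and Silliman \cite{DKS}. We
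carry it to arbitrary representations by Brauer induction, as Greenberg
\cite{Gr} and Nickel \cite{N} do for related statements, but we induce a whole
family of twists at once. Our use of minors is modelled on Wada's treatment of
twisted Alexander polynomials \cite{W}.

\section{Notation}

We write $e(x)=e^{2\pi ix}$. Let $E\subset\C$ be a number field with ring of
integers $\cO$. The \emph{Habiro ring} is
$$\cH=\varprojlim_n\cO[q]/((q)_n).$$
Its elements are the series $F=\sum p_n(q)(q)_n$ with $p_n\in\cO[q]$. If $\zeta$
is a root of unity of order $m$ then $(q)_n$ vanishes to order
$\lfloor n/m\rfloor$ at $\zeta$. So $F(\zeta e^{-t})$ is a well-defined element
of $\C[[t]]$, and these expansions determine $F$. We regard $\cH$ as a subring of
$\cH\otimes\Q$.

Throughout, $\rho$ is a continuous complex representation of
$\Gal(\overline\Q/\Q)$, of dimension $d$, whose character has values in $E$. Its
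image is the finite group $G_\rho$. The commutator subgroup of a group $G$ is
$G'$, and
$$D=|G_\rho'|^d.$$
Complex conjugation is denoted by $c$. We fix an integer $M\ge3$ divisible by all
the primes at which $\rho$ ramifies, and define $a_n\in\cO$ by
$$\sum_{n=1}^\infty a_nn^{-s}=\prod_{p\nmid M}\det(1-\rho(\Fr_p)p^{-s})^{-1}.$$
For a periodic function $\ph$ on $\Z$ we put
$$Z(s,\ph)=\sum_{n=1}^\infty a_n\ph(n)n^{-s}.$$
We write $Z(s,\zeta^n)$ when $\ph(n)=\zeta^n$, and $\ph(m\cdot)$ for the function
$n\mapsto\ph(mn)$.

The Artin $L$-function of a representation $\chi$ is $L(s,\chi)$, and
$L_S(s,\chi)$ is the same without the Euler factors at a finite set $S$ of
primes. If $\psi$ is a Dirichlet character modulo a multiple $N$ of $M$, then
$Z(s,\psi)=L_S(s,\rho\psi)$, where $\rho\psi=\rho\otimes\psi$ and $S$ is the set
of primes dividing $N$. We use the following classical facts. The first two come
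from Brauer's theorem and the functional equation. The third is a consequence of
the Klingen--Siegel theorem (see \cite{CL,T}).
\begin{itemize}
\item[(L1)] $L(s,\chi)$ is a quotient of entire functions of finite order. It has
no pole with $\re s\le0$, and it has a pole at $s=1$ just when $\chi$ contains
the trivial representation.
\item[(L2)] If $k\ge0$ and $\chi$ does not contain the trivial representation,
then $L_S(-k,\chi)=0$ unless $c$ acts as the scalar $(-1)^{k+1}$. If $k\ge1$ and
$c$ acts as this scalar, then $L_S(-k,\chi)\ne0$ for any $\chi$.
\item[(L3)] $L_S(-k,\chi)^\iota=L_S(-k,\chi^\iota)$ for $k\ge0$ and every
automorphism $\iota$ of $\C$.
\end{itemize}

\section{The identities}

Our identities have the form
\begin{equation}\label{main}
F_\rho(\zeta e^{-t})=\sum_{k=0}^\infty Z(-k,\zeta^n)\frac{(-t)^k}{k!}.
\end{equation}
We shall see below that $Z(s,\ph)$ is always meromorphic and is finite at these
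points.

\begin{thm}\label{mainthm}
Suppose that $\rho$ has no one-dimensional constituent. There is a unique
$F_\rho\in D^{-1}\cH$ which satisfies (\ref{main}) for every root of unity
$\zeta$. If $\rho(c)$ is not a scalar then $F_\rho=0$. If $\rho(c)$ is the scalar
$\ep=\pm1$, then $F_\rho\ne0$ and
$$F_\rho(q^{-1})=-\ep F_\rho(q).$$
\end{thm}

\begin{thm}\label{strange}
For an arbitrary $\rho$ the following are equivalent.
\begin{itemize}
\item[(a)] $L(s,\rho\psi)$ is entire for every Dirichlet character $\psi$.
\item[(b)] There is $F\in\cH\otimes\Q$ such that, for every root of unity
$\zeta$,
$$\sum_{n=1}^\infty a_n\zeta^ne^{-nt}\sim F(\zeta e^{-t})\qquad(t\to0^+).$$
\end{itemize}
When they hold, $\rho$ has no one-dimensional constituent and $F=F_\rho$.
\end{thm}

The asymptotic equality in (b) is what Zagier calls a strange identity. It
therefore holds for all irreducible monomial $\rho$ with $d\ge2$. By the theorems
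of Langlands \cite{La} and Tunnell \cite{Tu} it also holds for all irreducible
two-dimensional $\rho$ with soluble image. Cohen's example is
$$F_\rho(q)=q\si(q^{24})+q^{-1}\si^*(q^{24}),\qquad
\si^*(q)=-2\sum_{n=0}^\infty q^{n+1}(q^2)(q^4)\cdots(q^{2n}),$$
where $(q^{j})$ abbreviates $1-q^{j}$. Here the last assertion of
Theorem~\ref{mainthm} is his relation $\si(q^{-1})=-\si^*(q)$.

The denominator $D$ is often unnecessary. We shall see that $F_\rho\in\cH$ when
$\rho$ is icosahedral. The same is true when $L(s,\rho)=\zeta_k(s)/\zeta(s)$ for
a totally real field $k$ of degree $m\ge4$ whose Galois closure has group $S_m$.

We shall view $\cH$ as the dual of the ring of integer-valued quasi-polynomials.
This turns Theorem~\ref{mainthm} into an integrality statement, which we prove
first at $s=0$ and then at the negative integers. A \emph{quasi-polynomial} is a
function $\sum_k\ph_k(n)n^k$ on $\Z$, where the sum is finite and the $\ph_k$ are
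periodic. The next lemma is an elementary counterpart of the description of $\cH$
by $p$-adic gluing in \cite{GSWZ}.

\begin{lem}\label{dual}
Let $\mu$ be a $\C$-linear functional on quasi-polynomials, with $\mu(\ph)\in\cO$
whenever $\ph$ takes values in $\Z$. Then there is $F\in\cH$ such that, for every
root of unity $\zeta$,
$$F(\zeta e^{-t})=\sum_{k=0}^\infty\mu(\zeta^nn^k)\frac{(-t)^k}{k!}.$$
\end{lem}
\begin{pf}
Fix $r\ge1$. The ring $\Z[q]/((q)_r)$ has the $\Z$-basis $q^i$, where
$0\le i<r(r+1)/2$, and $q$ is a unit in it. For $n\in\Z$ write
$$q^n\equiv\sum_i\ph_i(n)q^i\pmod{(q)_r}.$$
Each $\ph_i$ takes values in $\Z$. It satisfies a linear recurrence whose
characteristic roots are roots of unity, and so is a quasi-polynomial. Put
$F_r=\sum_i\mu(\ph_i)q^i\in\cO[q]$. Reduction modulo $(q)_{r-1}$ is linear, so
$F_r\equiv F_{r-1}\pmod{(q)_{r-1}}$, and the $F_r$ define an element $F$ of
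$\cH$. If $\zeta$ has order $m$ then
$$\sum_i\ph_i(n)\zeta^ie^{-it}\equiv\zeta^ne^{-nt}\pmod{t^{\lfloor r/m\rfloor}}.$$
Apply $\mu$ to the coefficient of each power of $t$, and let $r\to\infty$.
\end{pf}

\begin{lem}\label{shift}
For each $g\ge1$ there are $b_{g,h}\in\cO$, zero for all but finitely many
$h\ge1$, such that
\begin{equation}\label{dilate}
Z(s,\ph)=\sum_hb_{g,h}(gh)^{-s}Z(s,\ph(gh\cdot))
\end{equation}
for every periodic $\ph$ supported on the multiples of $g$. If $(g,M)>1$ we may
take all the $b_{g,h}$ to be zero.
\end{lem}
\begin{pf}
If $(g,M)>1$ then $a_{gn}=0$ for all $n$. Otherwise $\sum a_{gn}n^{-s}$ is an
Euler product which differs from $\sum a_nn^{-s}$ only at the primes dividing
$g$. If $p^j$ exactly divides $g$, its factor at $p$ is $\sum_ia_{p^{j+i}}X^i$
with $X=p^{-s}$. The product of this with $\det(1-\rho(\Fr_p)X)$ lies in
$\cO[X]$. Hence
$$\sum_na_{gn}n^{-s}=\sum_hb_{g,h}h^{-s}\sum_na_nn^{-s}$$
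for suitable $b_{g,h}$. Multiply the coefficient of $n^{-s}$ on each side by
$\ph(gn)g^{-s}$.
\end{pf}

Call $\ph$ \emph{reduced modulo} $N$ if $M$ divides $N$, and $\ph$ has period $N$
and vanishes at the integers not prime to $N$. Such a function is a linear
combination of Dirichlet characters modulo $N$. Now let $\ph$ be any periodic
function, and let $N$ be a period divisible by $M$. Let $\ph_g$ agree with $\ph$
at those $n$ with $(n,N)=g$, and vanish elsewhere. By Lemma~\ref{shift},
\begin{equation}\label{reduce}
Z(s,\ph)=\sum_{\substack{g\mid N\\(g,M)=1}}\sum_hb_{g,h}(gh)^{-s}
Z(s,\ph_g(gh\cdot)),
\end{equation}
and each $\ph_g(gh\cdot)$ here is reduced modulo $N/g$. This expresses $Z(s,\ph)$
in terms of the functions $L_S(s,\rho\psi)$. In particular it is meromorphic,
with no pole in $\re s\le0$.

Suppose that $\rho$ has no one-dimensional constituent, so that no $\rho\psi$
contains the trivial representation. Let $k\ge0$. By (\ref{reduce}) and (L3),
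$Z(-k,\ph)\in E$ whenever $\ph$ has rational values. By (\ref{reduce}) and (L2),
$Z(-k,\ph)=0$ if $\rho(c)$ is not a scalar, while if $\rho(c)=\ep$ then
\begin{equation}\label{parity}
(-1)^kZ(-k,\ph(-\cdot))=-\ep Z(-k,\ph).
\end{equation}

\section{The values at zero}

\begin{lem}\label{zero}
Suppose that $\rho$ has no one-dimensional constituent and that $\rho(c)=\ep$.
Then $DZ(0,\ph)\in\cO$ for every periodic function $\ph:\Z\to\Z$.
\end{lem}

Before proving this we state the result of \cite{DKS} in the form we need. Fix a
prime $p$ and an isomorphism $\C\cong\C_p$. Let $K$ be a CM field which is Galois
over $\Q$ with group $G$, so that $c$ is central in $G$. Let $S$ be a finite set
of primes which includes those ramified in $K$. Let $U$ be the group of $S$-units
of $K$, and $X$ the group of divisors of degree zero supported on the places
above $S\cup\{\infty\}$. The order of $L_S(s,\chi)$ at $s=0$ is
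$\dim\Hom_G(X,\chi)$ \cite[I.3.4]{T}.

There is a canonical perfect complex of $\Z_p[G]$-modules whose only cohomology
groups are $H^0=U\otimes\Z_p$ and $H^1$, an extension of $X\otimes\Z_p$ by a
finite module \cite[\S2]{BKS}. Over $\C_p$ the Dirichlet regulator identifies
$H^0$ with $H^1$. By truncation we may represent the complex as $Y\to P^1$, with
$P^1$ free and $Y$ of finite projective dimension. A $\Z_p[G]$-lattice of finite
projective dimension is projective, and projective modules with the same
character are isomorphic. So there is a free resolution
$$0\to P^{-1}\to P^0\to Y\to0,$$
and the ranks of $P^{-1}$, $P^0$, $P^1$ have the form $r_1$, $r_1+r_2$, $r_2$.
Fix bases. For a $\Z_p[G]$-module $W$, applying $\Hom_G(-,W)$ gives a complex
\begin{equation}\label{cx}
0\to W^{r_2}\stackrel{\beta}{\longrightarrow}W^{r_1+r_2}
\stackrel{\alpha}{\longrightarrow}W^{r_1}\to0.
\end{equation}
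Suppose that $W$ is free of rank $m$ over a commutative ring of coefficients. For
a set $J$ of $mr_1$ coordinates in the middle term, let $\alpha_J$ be the minor
of $\alpha$ on the columns in $J$. Let $\beta_J$ be the minor of $\beta$ on the
rows outside $J$.

Take $W$ to be the dual of a representation $\chi$ of $G$ over $\C_p$. Then
$\alpha$ is onto, and the regulator gives (\ref{cx}) a determinant, or
Reidemeister torsion, $\tau(\chi)\in\C_p^\times$. Put
$$\kappa(\chi)=L_S^*(0,\chi)/\tau(\chi),$$
where $L_S^*(0,\chi)$ is the leading Taylor coefficient. If $L_S(0,\chi)\ne0$
then (\ref{cx}) is exact, and its determinant is characterized by
$\beta_J=\pm\tau(\chi)\alpha_J$ for all $J$. The sign depends only on $J$ and the
ranks. If $L_S(0,\chi)=0$ then $\beta$ is not injective and every $\beta_J$
vanishes. In both cases
\begin{equation}\label{minors}
L_S(0,\chi)\,\alpha_J=\pm\kappa(\chi)\,\beta_J.
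\end{equation}

The function $\kappa$ extends to a homomorphism from the group of virtual
characters of $G$ to $\C_p^\times$. It represents the $p$-component of the
equivariant Tamagawa class of $K/\Q$ at $s=0$. This class is compatible with
restriction to subgroups and with passage to quotients \cite{BF,Bu}. So for a
subgroup $H$, the class of the abelian extension $K^{H'}/K^H$ is represented by
$\eta\mapsto\kappa(\Ind_H^G\eta)$. By \cite[Theorem 1 and \S1.1]{DKS} the class
of any abelian CM extension of a totally real field becomes trivial over the
group ring modulo $1+c$. This holds for all $p$, including $2$, and it gives the
following statement.
\begin{itemize}
\item[(T)] If $H\le G$ and $c\in H\setminus H'$, there is a unit $v$ of
$\Z_p[H/H']/(1+c)$ such that $\kappa(\Ind_H^G\eta)=\eta(v)$ for every linear
character $\eta$ of $H$ with $\eta(c)=-1$.
\end{itemize}
We use only (\ref{minors}), (T) and the fact that $\kappa$ is a homomorphism.

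We also need a standard refinement of Brauer's theorem. If $c$ acts on $\chi$ as
a scalar then
\begin{equation}\label{brauer}
\chi=\sum_in_i\Ind_{H_i}^G\eta_i\qquad(n_i\in\Z),
\end{equation}
where $c\in H_i$ and $\eta_i$ is a linear character whose value at $c$ is that
scalar. To see this take any Brauer expression for $\chi$. If a subgroup $H$ in
it does not contain $c$, induce first to $H\times\langle c\rangle$, obtaining a
sum of two linear characters. The terms with the wrong sign at $c$ then add up to
zero and may be dropped.

\medskip
\noindent\textbf{Proof of Lemma~\ref{zero}\ }
By (\ref{reduce}) we may assume that $\ph$ is reduced modulo $N$. As
$Z(0,\ph)\in E$, it suffices to prove that $|DZ(0,\ph)|\le1$ for every $p$ and
every isomorphism $\C\cong\C_p$.

Let $K$ be the compositum of $\Q(e(1/N))$ and the field cut out by $\rho$. Since
$\rho(c)$ is a scalar and $N\ge3$, this is a CM field. Let $S$ be the set of
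primes dividing $N$. Put $\Delta=(\Z/N\Z)^\times$, and write $x\mapsto\bar x$ for
the projection $G\to\Delta$. Let $\fo$ be the ring of integers of the extension
of $\Q_p$ generated by the $|G|$th roots of unity, and let $R=\fo[\Delta]$. We
shall find $\Theta\in R$ with
\begin{equation}\label{theta}
\psi(\Theta)=DL_S(0,\rho\psi)
\end{equation}
for all characters $\psi$ of $\Delta$. If $\Theta=\sum\theta_x[x]$, linearity
then gives $DZ(0,\ph)=\sum\theta_x\ph(x)\in\fo$, as required.

We first interpolate $\kappa$. Call $\rho\psi$ \emph{odd} if $\ep\psi(-1)=-1$,
and fix $\psi_0$ with $\rho\psi_0$ odd. The odd twists are the $\rho\psi_0\psi_1$
with $\psi_1$ a character of $\Delta/\{\pm1\}$. Write $\rho\psi_0$ in the form
(\ref{brauer}), and let $v_i$ be the unit given by (T) for $H_i$. The map
$x\mapsto\eta_i(x)[\bar x]$ from $H_i$ to $\fo[\Delta/\{\pm1\}]$ sends $c$ to
$-1$. It therefore extends to a ring homomorphism on $\Z_p[H_i/H_i']/(1+c)$. Let
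$w_i$ be the image of $v_i$, which is a unit. Then
$$\psi_1(w_i)=(\eta_i\psi_1)(v_i)=\kappa(\psi_1\otimes\Ind_{H_i}^G\eta_i),$$
and so
$$\kappa(\rho\psi_0\psi_1)=\psi_1\Bigl(\prod_iw_i^{n_i}\Bigr).$$
Lift $\prod w_i^{n_i}$ to $R$ and apply the automorphism
$[x]\mapsto\psi_0(x)^{-1}[x]$. We obtain $w\in R$ such that
$\kappa(\rho\psi)=\psi(w)$ whenever $\rho\psi$ is odd.

Now let $T$ be a $G$-stable $\fo$-lattice in the dual of $\rho$. Let
$W=T\otimes_\fo R$, where $x\in G$ acts as $x\otimes[\bar x]^{-1}$. For this $W$
the minors $\alpha_J$ and $\beta_J$ lie in $R$, and applying $\psi$ to
(\ref{cx}) gives the complex belonging to $\rho\psi$. Hence (\ref{minors}) gives
\begin{equation}\label{family}
L_S(0,\rho\psi)\,\psi(\alpha_J)=\pm\psi(w\beta_J)
\end{equation}
when $\rho\psi$ is odd, with a sign independent of $\psi$. For the other $\psi$
both $L_S(0,\rho\psi)$ and $\psi(\beta_J)$ vanish. So (\ref{family}) holds for
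all $\psi$.

It remains to show that $D$ lies in the ideal generated by the $\alpha_J$. This
is the Fitting ideal of the cokernel of $\alpha$. As the $P^j$ are free, that
cokernel is $\Omega\otimes_{\Z_p[G]}W$, where
$$\Omega=\Ext^1_{\Z_p[G]}(Y,\Z_p[G])\cong\Ext^1_{\Z_p}(Y,\Z_p)
\cong\Hom(Y_{\mathrm{tors}},\Q_p/\Z_p).$$
Since $Y/H^0$ embeds in $P^1$, the torsion of $Y$ is the group of $p$-power roots
of unity in $K$. Thus $\Omega$ is a cyclic group on which $G'$ acts trivially. It
follows that the cokernel is a quotient of the module of coinvariants
$$W_{G'}=T_{G'}\otimes_\fo R.$$
As $\rho$ has no one-dimensional constituent, $T$ has no nonzero vector fixed by
$G'$. The sum of the elements of $G_\rho'$ therefore acts as zero on $T$, while
it acts as $|G_\rho'|$ on $T_{G'}$. So the cokernel has $d$ generators and is
killed by $|G_\rho'|$, and its Fitting ideal contains $|G_\rho'|^d=D$.

Write $D=\sum_Jy_J\alpha_J$ with $y_J\in R$. By (\ref{family}) the element
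$\Theta=\sum_J\pm y_Jw\beta_J$ satisfies (\ref{theta}).
\hfill$\Box$\smallskip

If for each $p$ we can choose $T$ with $T_{G'}=0$, this proof allows us to
replace $D$ by $1$. The same is then true in Theorem~\ref{mainthm}, where $D$
enters only through Lemma~\ref{zero}. For icosahedral $\rho$ any $T$ will do.
Indeed $G_\rho'$ is perfect of order $120$. If $T_{G'}\ne0$ then $G_\rho'$ acts
on the reduction of $T$ through a soluble group, and so trivially. This is
impossible because the kernel of reduction is a $p$-group. For
$\zeta_k(s)/\zeta(s)$ take the lattice spanned by the vectors $e_i-e_j$ in the
permutation representation of $S_m$. For $m\ge4$ the alternating group permutes
these vectors transitively, so they have a common image in $T_{G'}$. This image
is zero, as $(e_1-e_2)+(e_2-e_3)=e_1-e_3$.

\section{Proofs of the identities}

\noindent\textbf{Proof of Theorem~\ref{mainthm}\ }
Uniqueness is clear. If $\rho(c)$ is not a scalar then the right side of
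(\ref{main}) is zero. So let $\rho(c)=\ep$. Once $F_\rho$ is known to exist, (L2)
shows that its expansion at $q=1$ is nonzero, and (\ref{parity}) gives
$F_\rho(q^{-1})=-\ep F_\rho(q)$.

Define
$$\mu\Bigl(\sum_k\ph_k(n)n^k\Bigr)=D\sum_kZ(-k,\ph_k).$$
If a quasi-polynomial takes values in $\Z$ then its coefficients $\ph_k$ have
rational values, so its image under $\mu$ is in $E$. By Lemma~\ref{dual} it
suffices to show that this image has absolute value at most $1$, for every $p$
and every isomorphism $\C\cong\C_p$.

Periodic functions on $\Z$ are the same as locally constant functions on the
profinite completion $\widehat\Z$. By Lemma~\ref{zero} there is a $p$-adic
measure $\nu$ on $\widehat\Z$, of norm at most $1$, with
$\int\ph\,d\nu=DZ(0,\ph)$ for periodic $\ph$. Let $x_p\in\Z_p$ be the
$p$-component of $x\in\widehat\Z$, and put
$$\mathcal{E}_k(\ph)=\int\ph(x)x_p^k\,d\nu(x)-DZ(-k,\ph).$$
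We claim that $\mathcal{E}_k(\ph)=0$ for all $k\ge0$ and all periodic $\ph$. This
will finish the proof, for then
$$\mu\Bigl(\sum_k\ph_k(n)n^k\Bigr)=\int\sum_k\ph_k(x)x_p^k\,d\nu(x),$$
and the integrand is continuous and takes integer values on the dense subset
$\Z$. The claim is trivial for $k=0$, so let $k\ge1$.

\medskip
\noindent Case (i)
Suppose that $\ph$ is reduced modulo $N$ and that $p\mid N$. We may assume that
$\ph$ is a Dirichlet character $\psi$ modulo $N$. If $\ep\psi(-1)=(-1)^k$ then
$Z(-k,\psi)=0$ by (L2). The integral vanishes too, since by (\ref{parity}) the
map $x\mapsto-x$ multiplies $\nu$ by $-\ep$. So assume that
$\ep\psi(-1)=(-1)^{k+1}$.

Let $S$ be the set of primes dividing $N$, and let
$\cG=\varprojlim_j(\Z/Np^j\Z)^\times$. Restrict $\nu$ to the elements prime to
$N$ and push it forward to a measure $\nu_N$ on $\cG$. Then
$\int\omega\,d\nu_N=DL_S(0,\rho\omega)$ for each character $\omega$ of $\cG$ of
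finite order.

Write $\rho$ in the form (\ref{brauer}), with $K$ as in the proof of
Lemma~\ref{zero}. Each $\eta_i$ is a Hecke character of the totally real field
$K^{H_i}$, unramified outside $S$ and with sign $\ep$ at every real place. Put
$L_i(s,\omega)=L_S(s,\eta_i\cdot\omega\circ\Nm)$, so that
\begin{equation}\label{prod}
L_S(s,\rho\omega)=\prod_iL_i(s,\omega)^{n_i}.
\end{equation}
Choose an integral ideal $\fc_i\ne(1)$ of $K^{H_i}$ prime to $N$, and let
$\delta_i$ be the measure $[1]-\eta_i(\fc_i)\Nm\fc_i\,[\Nm\fc_i]$ on $\cG$, where
brackets denote point masses. By the theorem of Deligne and Ribet \cite{DR} there
is a bounded measure $\lambda_i$ on $\cG$ with
$$\int\omega x_p^j\,d\lambda_i=L_i(-j,\omega)\int\omega x_p^j\,d\delta_i$$
for all $j\ge0$ and all $\omega$ of finite order. Under convolution we have
\begin{equation}\label{conv}
\nu_N\prod_{n_i>0}\delta_i^{n_i}\prod_{n_i<0}\lambda_i^{-n_i}
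=D\prod_{n_i>0}\lambda_i^{n_i}\prod_{n_i<0}\delta_i^{-n_i}.
\end{equation}
Indeed, if we clear denominators in (\ref{prod}) and put $s=0$, we see that the
two sides have the same integral against every $\omega$ of finite order.

Now integrate the character $\psi x_p^k$ against (\ref{conv}). Its integral
against $\delta_i$ is $1-\eta_i(\fc_i)\psi(\Nm\fc_i)\Nm\fc_i^{k+1}$, which is
nonzero. Also $L_i(-k,\psi)\ne0$ by (L2). So we may divide, and (\ref{prod})
gives $\int\psi x_p^k\,d\nu_N=DL_S(-k,\rho\psi)$. Thus $\mathcal{E}_k(\psi)=0$.

\medskip
\noindent Case (ii)
Suppose that $\ph$ vanishes on the multiples of $p^j$ for some $j$. At $s=0$,
(\ref{dilate}) says that
$\int\ph\,d\nu=\sum_hb_{g,h}\int\ph(ghx)\,d\nu(x)$ for locally constant $\ph$
supported on $g\widehat\Z$. By continuity this remains true with $\ph x_p^k$ in
place of $\ph$. Comparing with (\ref{dilate}) at $s=-k$ we get
\begin{equation}\label{err}
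\mathcal{E}_k(\ph)=\sum_hb_{g,h}(gh)^k\mathcal{E}_k(\ph(gh\cdot))
\end{equation}
for every periodic $\ph$ supported on the multiples of $g$.

Choose a period $N$ of our $\ph$ divisible by $p^jM$, and apply (\ref{err}) to
each $\ph_g$. Only those $g$ which are prime to $M$ and not divisible by $p^j$
contribute. For these, $\ph_g(gh\cdot)$ is reduced modulo $N/g$ and $p$ divides
$N/g$. So $\mathcal{E}_k(\ph)=0$ by Case (i).

\medskip
\noindent Case (iii)
Let $\ph$ be arbitrary. By Case (ii) we do not change $\mathcal{E}_k(\ph)$ by
restricting $\ph$ to the multiples of $p^j$. Hence (\ref{err}) gives
$$\mathcal{E}_k(\ph)=p^{jk}\sum_hb_{p^j,h}h^k\mathcal{E}_k(\ph(p^jh\cdot))$$
for every $j$. As $\ph$ is periodic there are only finitely many functions
$\ph(m\cdot)$, so the sum is $p$-adically bounded independently of $j$. Letting
$j\to\infty$ shows that $\mathcal{E}_k(\ph)=0$.
\hfill$\Box$\smallskip

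\medskip
\noindent\textbf{Proof of Theorem~\ref{strange}\ }
Assume (a). Then $\rho$ has no one-dimensional constituent, for otherwise some
twist would have a pole at $s=1$. Each $L(s,\rho\psi)$ is entire of finite order
by (L1). By the functional equation and the Phragm\'en--Lindel\"of principle it
grows at most polynomially in vertical strips. By (\ref{reduce}), $Z(s,\zeta^n)$
is also entire with at most polynomial growth. In
$$\sum_{n=1}^\infty a_n\zeta^ne^{-nt}
=\frac1{2\pi i}\int_{\re s=2}\Gamma(s)Z(s,\zeta^n)t^{-s}\,ds$$
we may therefore move the contour to the left. The residues give the right side
of (\ref{main}), and (b) holds with $F=F_\rho$.

Assume (b). Then $\Gamma(s)Z(s,\zeta^n)$ is the Mellin transform of a function
which decays exponentially at infinity and has an asymptotic power series at $0$.
Its only singularities are at most simple poles at $s=0,-1,\ldots$, and so
$Z(s,\zeta^n)$ is entire. Every periodic function is a linear combination of the
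$\zeta^n$. Hence $L_S(s,\rho\psi)$ is entire for each $\psi$ and a suitable $S$.
The omitted Euler factors have poles only on $\re s=0$, where $L(s,\rho\psi)$ has
none by (L1). This proves (a).
\hfill$\Box$\smallskip

\section{Quantum modular forms}

In this section $\rho$ is irreducible, two-dimensional and even, so that
$\rho(c)=\ep$. Regard $\delta=\det\rho$ as a Dirichlet character, and for
$\gamma=(\gamma_{ij})\in\Gamma_0(N)$ write $\delta(\gamma)=\delta(\gamma_{22})$.
Here $N$ is always a multiple of $M$ and of the conductor of $\rho$. For
$x\in\Q$ put
$$f(x)=F_\rho(e(x))=Z(0,e(xn)).$$
Define $f_\infty$ on $\Q^2\setminus\{0\}$ by
$f_\infty(v)=|v_2|^{-1}f(v_1/v_2)$ if $v_2\ne0$, and $f_\infty(v)=0$ if $v_2=0$.
Let $\cV$ be the space of smooth functions $\Phi$ on $\R^2\setminus\{0\}$ with
$\Phi(\lambda v)=|\lambda|^{-1}\Phi(v)$. We identify these with their
restrictions to rational vectors.

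A family of functions $\Phi_\xi$ on $\Q^2\setminus\{0\}$, indexed by
$\xi\in\PP^1(\Q)$, is \emph{equivariant} if
$\Phi_{\gamma\xi}(\gamma v)=\delta(\gamma)\Phi_\xi(v)$ for all
$\gamma\in\Gamma_0(N)$. We call $f$ a \emph{quantum modular form of weight one}
if, for some $N$, the function $f_\infty$ belongs to an equivariant family
$(f_\xi)$ with $f_\xi-f_\infty\in\cV$ for all $\xi$. Taking
$\xi=\gamma^{-1}\infty$ shows that
$$f(x)-\delta(\gamma)^{-1}|\gamma_{21}x+\gamma_{22}|^{-1}f(\gamma x)$$
then extends to a smooth function on $\R$, which is the condition in \cite{Z2}.
The remaining $f_\xi$ impose the corresponding condition at the other cusps.

\begin{thm}\label{quantum}
The function $f(x)=F_\rho(e(x))$ is a quantum modular form of weight one if and
only if $L(s,\rho\psi)$ is entire for every Dirichlet character $\psi$.
\end{thm}

That Maass forms give quantum modular forms is known \cite{LZ,Z2,BLR}, and we
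include the short calculation. The new assertion is the converse.

We use a theorem of Bruggeman, Lewis and Zagier. For $z=x+iy$ put
$R_v(z)=y^{1/2}/|v_1-zv_2|$. If $u$ is a Maass cusp form of eigenvalue $1/4$ then
$$\omega(u,v)=R_v\,{*du}-u\,{*dR_v}$$
is a closed 1-form on the upper half-plane. For a rational matrix $A$ of positive
determinant,
\begin{equation}\label{pull}
A^*\omega(u,Av)=(\det A)^{-1/2}\omega(u\circ A,v).
\end{equation}
Since $u$ decays rapidly at the cusps, the function
$\Psi_u(\xi,\xi'):v\mapsto\int_\xi^{\xi'}\omega(u,v)$ lies in $\cV$ for all
$\xi,\xi'\in\PP^1(\Q)$. By \cite[Theorem B]{BLZ}, $u\mapsto\Psi_u$ is a bijection
from the cusp forms of eigenvalue $1/4$ on $\Gamma_1(N)$ to the parabolic
cohomology group $H^1_{\mathrm{par}}(\Gamma_1(N),\cV)$.

No nonzero element of $\cV$ is fixed by a parabolic matrix, because elements of
$\cV$ are continuous and tend to zero at infinity. So a family in $\cV$ which is
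equivariant under $\Gamma_1(N)$ is zero, and there are no coboundaries to
consider. The theorem thus says that every map $\Psi:\PP^1(\Q)^2\to\cV$ with
$$\Psi(\xi,\xi')+\Psi(\xi',\xi'')=\Psi(\xi,\xi''),\qquad
\Psi(\gamma\xi,\gamma\xi')(\gamma v)=\Psi(\xi,\xi')(v)$$
for all $\gamma\in\Gamma_1(N)$ is $\Psi_u$ for exactly one $u$.

\medskip
\noindent\textbf{Proof of Theorem~\ref{quantum}\ }
Suppose that all the twists are entire. By the converse theorem
\cite[\S12]{JL}, $\rho$ belongs to a Maass newform. Deleting the Fourier
coefficients of index not prime to $M$ leaves a cusp form
$$u(z)=y^{1/2}\sum_{n=1}^\infty a_nK_0(2\pi ny)(e(nx)+\ep e(-nx))$$
with character $\delta$ on some $\Gamma_0(N)$. For rational $x$ we have
$$\int_0^\infty u_x(x+iy)y^{s-1/2}\,dy=\frac i2\pi^{-s}
\Gamma\Bigl(\frac{s+1}2\Bigr)^2\bigl(Z(s,e(xn))-\ep Z(s,e(-xn))\bigr),$$
first for large $\re s$ and then by continuation. At $s=0$ the left side is the
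integral of $\omega(u,(x,1))$ from $x$ to $i\infty$. The right side is
$\pi if(x)$ by (\ref{parity}). Hence
$$f_\xi(v)=\frac1{\pi i}\int_{v_1/v_2}^\xi\omega(u,v)$$
agrees with our definition when $\xi=\infty$. This family is equivariant by
(\ref{pull}), and $f_\xi-f_\infty=\Psi_u(\infty,\xi)/\pi i\in\cV$.

Conversely, let $(f_\xi)$ be a family as in the definition. There is a unique
cusp form $u$ on $\Gamma_1(N)$ with $\Psi_u(\xi,\xi')=f_{\xi'}-f_\xi$. By
(\ref{pull}) and uniqueness it has character $\delta$ on $\Gamma_0(N)$.

Suppose that $u=0$. Then $f_\xi=f_\infty$ for all $\xi$, and so
$f_\infty(\gamma v)=\delta(\gamma)f_\infty(v)$ for $\gamma\in\Gamma_0(N)$. Taking
$v=(1,0)$ shows that $F_\rho$ vanishes at every root of unity of order divisible
by $N$. Habiro \cite[\S6]{H} proved that an element of $\cH$ is zero if it
vanishes at the roots of unity of order $Np$ for infinitely many primes $p$. So
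$F_\rho=0$, contrary to Theorem~\ref{mainthm}. Hence $u\ne0$.

Let $p\nmid N$. Let $A$ run through the matrices
$\bigl(\begin{smallmatrix}1&j\\0&p\end{smallmatrix}\bigr)$ for $0\le j<p$, with
weight $w_A=1$, and $\bigl(\begin{smallmatrix}p&0\\0&1\end{smallmatrix}\bigr)$,
with weight $w_A=\delta(p)$. By the usual computation with cosets, the family
$$\Phi_\xi(v)=\sum_Aw_Af_{A\xi}(Av)-a_pf_\xi(v)$$
is equivariant. Each $A$ fixes $\infty$, and the recurrence
$a_{pn}+\delta(p)a_{n/p}=a_pa_n$ gives
$$\frac1p\sum_{j=0}^{p-1}f\Bigl(\frac{x+j}p\Bigr)+\delta(p)f(px)=a_pf(x).$$
This says that $\Phi_\infty=0$. Hence $\Phi_\xi=\Phi_\xi-\Phi_\infty\in\cV$ for
all $\xi$, and so the whole family is zero. By (\ref{pull}) and uniqueness,
$$p^{-1/2}\sum_Aw_A\,u\circ A=a_pu.$$

Thus $u$ is a nonzero Maass cusp form with character $\delta$ and Hecke
eigenvalue $a_p$ at every $p\nmid N$. There is a newform with the same
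eigenvalues. For each $\psi$ and large enough $S$, the function
$L_S(s,\rho\psi)$ is a partial $L$-function of a twist of this newform, and so is
entire. As in the proof of Theorem~\ref{strange}, $L(s,\rho\psi)$ is entire.
\hfill$\Box$\smallskip

So every even dihedral, tetrahedral or octahedral representation gives a quantum
modular form in $D^{-1}\cH$. An even icosahedral representation gives an element
of $\cH$ unconditionally, and Artin's conjecture for its twists is equivalent to
the quantum modularity of the values of that element.

\section{Hypergeometric series}

Our proof gives no closed form for the polynomials $p_n$ in
$DF_\rho=\sum p_n(q)(q)_n$. In (\ref{cohen}) they are very small. In general this
cannot happen, by an estimate of the kind used by Garoufalidis and L\^e
\cite{GL}.

\begin{thm}\label{growth}
Let $\rho$ be as in Theorem~\ref{mainthm}, with $\rho(c)=\ep$. Suppose that
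$DF_\rho=\sum p_n(q)(q)_n$, where for some constant $C$ each $p_n$ has degree at
most $C(n+1)^2$, and the absolute values of its coefficients have sum at most
$C^{n+1}$. Then $d=2$.
\end{thm}
\begin{pf}
After enlarging $C$ the same bounds hold for $p_n(q)(q)_n$. Only the terms with
$n\le k$ contribute to the coefficient of $t^k$ in $DF_\rho(e^{-t})$. This
coefficient therefore has absolute value at most
$$(k+1)C^{k+1}\frac{(C(k+1)^2)^k}{k!}\le C_1^{k+1}k!.$$
By (\ref{main}) it equals $\pm DZ(-k,1)/k!$. When $k\ge1$ and $(-1)^{k+1}=\ep$,
the functional equation gives $|Z(-k,1)|\ge C_2^{-k}k!^d$. Here $C_1$ and $C_2$
do not depend on $k$. Hence $d\le2$, and $d=1$ is excluded by hypothesis.
\end{pf}

This leaves open whether a tetrahedral, octahedral or icosahedral $F_\rho$ has a
$q$-hypergeometric formula. Such a formula might offer a way to verify the
condition of Theorem~\ref{quantum} in the icosahedral case.

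\end{document}
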